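# On oracle-type recovery guarantees for quantum state tomography with Pauli bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measuring each of $q$ qubits along one of the three Pauli axes produces a block of $d=2^q$ probabilities. Experiments in compressed sensing tomography use a few such bases, whereas the standard theory treats isolated Pauli expectation values. We prove that, for $r\le d^{1/4}$, semidefinite programming recovers all but a vanishing fraction of the rank-$r$ states from $O(r+\log d)$ uniformly random Pauli bases. At least $r$ bases are needed by any decoder, so the order is optimal when $r\ge\log d$. Some states must be excluded, since recovering all of them requires at least $\frac r2(3/2)^q$ bases. The proof carries the random sign analysis of the least-squares dual certificate over to a setting where the certificate depends nonlinearly on the signal.

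## 1 Introduction

### 1.1 Motivations

A state of $q$ qubits is a positive semidefinite $d\times d$ matrix of trace one, where $d=2^q$. A *setting* $b\in\{X,Y,Z\}^q$ prescribes a Pauli axis for each qubit, and gives access to the diagonal of the state in the corresponding product basis. Full tomography uses all $3^q$ settings. A state of rank $r$, however, has fewer than $2rd$ parameters, and each setting supplies $d$ numbers. This raises the following question.

> Do about $r$ random Pauli settings suffice to recover a typical rank-$r$ state by convex programming?

This is the form in which compressed sensing tomography is practised. For instance, the seven-qubit experiment [R+17] used 127 of the 2187 settings.

Two obstacles separate it from the standard theory. First, the $d$ measurements of a block are drawn together, using only $O(\log d)$ random bits. Second, the sampling is far from isotropic: a Pauli matrix acting on $w$ qubits is observed with probability $3^{-w}$.

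### 1.2 Comparison with existing results

Gross, Liu, Flammia, Becker and Eisert [G+10, Gro11] proved that $O(rd\log^2d)$ independent Pauli *expectation values* determine a fixed rank-$r$ state. Liu [Liu11] gave a uniform version; see [QWZ26] for a recent survey. Each independent observable calls for its own setting, so these results involve more than $rd$ settings.

For whole bases, guarantees are available when the bases are Haar distributed, and hence entangled. Voroninski [Vor13] showed that a bounded number of them suffices for pure states. Acharya, Kypraios and Guţă [AKG16] proved concentration of the Fisher information for $O(r\log d)$ of them. The latter work and that of Baldwin, Deutsch and Kalev [BDK16] are the closest to our question. They give numerical evidence that few Pauli bases, respectively few random product bases, suffice for typical low-rank states. In the related block model of coded diffraction, $O(\log d)$ masks suffice in rank one [HL26], but each mask has $d$ independent entries.

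For typical *pure* states, specially designed families of $O(\log d)$ product bases are known to work [VD23, HPS24]. At $r=1$ we obtain the same order with random settings. We are not aware of an earlier guarantee with $r\,\mathrm{polylog}(d)$ random Pauli settings, nor of one with $O(r)$ Pauli settings of any design for growing $r$.

### 1.3 Contributions

Our main result, Theorem 4.2, states that for $r\le d^{1/4}$,
$$m\gtrsim r+\log d \tag{1}$$
random settings recover simultaneously all the states supported on a typical $r$-dimensional subspace. The logarithm is additive, so (1) matches the parameter count as soon as $r\ge\log d$.

The guiding idea is due to Adcock, Boyer and Brugiapaglia [ABB18], who study sparse vectors under block sampling. They seek a guarantee local to the signal and assume that its signs are random. They then show that the least-squares dual certificate is valid at about the sampling rate needed by an oracle.

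In our problem the random signs come from conjugation by the Pauli group. The certificate in [ABB18] is linear in the signs, so Hoeffding's inequality applies. Ours depends nonlinearly on the signal. We use the sign symmetry to compute its expectations and a Gaussian comparison to control its fluctuations.

Several other ingredients are borrowed. Iterative approximation of certificates goes back to [CR09, Gro11], and the role of positivity is discussed in [KKD15]. The comparison rests on the Maurey–Pisier inequality [Pis86]. Bounding Gaussian matrices through Fock spaces and tensor flattenings is in the tradition of [Buc01, BBvH23, BLNvH25]; the estimate we need is proved from scratch.

### 1.4 Organization of the paper

Section 2 describes the model and the quantities used in the analysis. Section 3 contains the lower bounds and a guarantee for deterministic families of Pauli observables. Section 4 applies it to random settings. Proofs are given in Appendices A–D.

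## 2 Setting

### 2.1 Notation

We write $\|\cdot\|$ for operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(A^*B)$. Norms of linear maps between matrix spaces refer to $\|\cdot\|_F$. The symbol $\lesssim$ hides a universal constant.

Let $\mathcal P=\{I,X,Y,Z\}^{\otimes q}$ be the set of the $d^2$ Pauli matrices, and let $|P|$ be the number of non-identity factors of $P$. Define $\chi(P,Q)\in\{\pm1\}$ by $PQ=\chi(P,Q)QP$. The functions $\chi(\cdot,Q)$ are the distinct characters of the Pauli group modulo phases.

Given an $r$-dimensional subspace $E\subset\mathbb C^d$, let $\Pi$ be the orthogonal projection onto $E$ and $\Pi^\perp=I-\Pi$. The role of the support is played by the tangent space
$$\mathcal T=\{\Delta=\Delta^*:\ \Pi^\perp\Delta\Pi^\perp=0\},$$
with orthogonal projection $\mathcal P_{\mathcal T}$.

### 2.2 Recovery techniques

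Let $p_b(\rho)\in\mathbb R^d$ be the diagonal of $\rho$ in the basis of the setting $b$. Given settings $b_1,\dots,b_m$, we observe vectors $y_i$ with $\sqrt d\,\|y_i-p_{b_i}(\rho)\|_2\le\eta$. We then solve
$$\text{find }\sigma\succeq0\quad\text{such that}\quad\operatorname{tr}\sigma=1,\qquad\max_{i\le m}\sqrt d\,\|p_{b_i}(\sigma)-y_i\|_2\le\eta. \tag{SDP}$$
The case $\eta=0$ is noiseless recovery.

### 2.3 Sampling strategy

The settings are drawn independently and uniformly from $\{X,Y,Z\}^q$. Write $P\preceq b$ if every non-identity factor of $P$ agrees with the corresponding letter of $b$. Knowing $p_b(H)$ is equivalent to knowing the $d$ numbers $\operatorname{tr}(PH)$ with $P\preceq b$. For Hermitian $H$, Parseval's identity gives
$$\sum_{P\preceq b}\operatorname{tr}(PH)^2=d\,\|p_b(H)\|_2^2. \tag{2}$$

### 2.4 Assumptions

**Assumption 2.1.** The subspace $E$ is Haar distributed and independent of the settings. The state $\rho$ is any state whose range is contained in $E$.

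The law of $E$ is invariant under $E\mapsto QE$ for $Q\in\mathcal P$. This operation multiplies each coefficient $\operatorname{tr}(P\Pi)$ by the sign $\chi(P,Q)$.

Consider weights $\omega_P\ge0$, carried by the observed Pauli matrices, with $\sum_P\omega_P=d$. Set
$$\mathcal L(M)=\sum_P\omega_P\operatorname{tr}(PM)P=\sum_Qc_Q\,QMQ,\qquad c_Q=\frac1d\sum_P\omega_P\chi(P,Q).$$
The two expressions agree on every Pauli matrix. We have $c_I=1$ and $\sum_Qc_Q^2=\sum_P\omega_P^2$.

For random settings, some $c_Q$ with $Q\ne I$ are close to $1/3$, however large $m$ is. We therefore set a few terms apart.

**Definition 2.2.** A *weighting* consists of weights $\omega$ as above, with $|c_Q|\le1/2$ for all $Q\neq I$, and a set $\mathcal Q\subset\mathcal P$ with $I\in\mathcal Q$ and $|\mathcal Q|\le d^{1/20}$. Its remainder is
$$\mathcal R(M)=\sum_{Q\notin\mathcal Q}c_Q\,QMQ=\sum_P\nu_P\operatorname{tr}(PM)P,\qquad\nu_P=\omega_P-\frac1d\sum_{Q\in\mathcal Q}c_Q\chi(P,Q).$$
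Its coherences are
$$\Lambda=\max_P\omega_P+\frac{|\mathcal Q|}d,\qquad\Theta=\frac1d\Big\|\sum_P\nu_P^2\,P\otimes P\Big\|,$$
$$\Gamma=\max\Big\{\max_{Q\notin\mathcal Q}|c_Q|,\ \frac1d\Big\|\sum_P\nu_P\,P\otimes P\Big\|\Big\}.$$
Finally, we put
$$\varepsilon=\sqrt{(r+q)\Lambda}+q\Gamma+\sqrt{rq\Theta}+q\,d^{-1/20}.$$

The weighting is only a tool for the analysis. It does not enter (SDP).

## 3 Main results

We first establish the benchmark $m\ge r$. We then show that recovery holds whenever $\varepsilon$ is below a universal constant.

### 3.1 Preliminary: the oracle rate

An oracle that knows $\mathcal T$ must still solve for $2rd-r^2$ real unknowns. The first part of the next proposition says that no decoder does better. The second part shows that the guarantee has to be local. Both are elementary.

**Proposition 3.1.** *Let $1\le r\le d/2$ and fix $m$ settings.*

1. *If $m<r$, then almost every rank-$r$ state has the same data as another rank-$r$ state.*
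2. *If the settings distinguish all states of rank at most $r$, then $m\ge\frac r2(3/2)^q$.*

### 3.2 The least-squares certificate

**Theorem 3.2.** *There is a universal constant $\varepsilon_0>0$ with the following property. Let $r\le d^{1/4}$, and fix a weighting with $\varepsilon\le\varepsilon_0$. Then, with probability at least $1-1/d$ over $E$:*

1. *$\langle\Delta,\mathcal L\Delta\rangle\ge\frac13\|\Delta\|_F^2$ for every $\Delta\in\mathcal T$.*
2. *If $\Delta_\star\in\mathcal T$ solves $\mathcal P_{\mathcal T}\mathcal L\Delta_\star=\Pi$, then $Y_\star=\mathcal L\Delta_\star$ satisfies $\|\Pi^\perp Y_\star\Pi^\perp\|\le3/4$.*

Part 1 is the local isometry that the oracle needs. Part 2 makes the knowledge of $\mathcal T$ unnecessary.

### 3.3 Noiseless recovery and robustness

**Corollary 3.3.** *On the event of Theorem 3.2, let $\rho$ be a state supported on $E$ and let $\sigma$ be any state. Put $H=\sigma-\rho$. Then*
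$$\operatorname{tr}(\Pi^\perp\sigma)\le7\sqrt r\,\Big(\sum_P\omega_P\operatorname{tr}(PH)^2\Big)^{1/2}.$$
*If the right-hand side vanishes, then $\sigma=\rho$.*

## 4 Deriving the optimal number of settings

Let $n_P=\#\{i\le m:P\preceq b_i\}$. Pauli matrices with small $|P|$ belong to many blocks, and keeping them would make $\Lambda$ large. They form a small fraction of each block, so we discard them. Set
$$\varphi=\mathbb P\big(\mathrm{Bin}(q,\tfrac12)\le q/3\big)\le e^{-q/18},$$
$$\omega_P=\frac{n_P\,\mathbf 1_{\{|P|>q/3\}}}{m(1-\varphi)},\qquad\mathcal Q=\{Q:|Q|\le\delta q\}. \tag{3}$$
Here $\delta>0$ is a universal constant, small enough that $|\mathcal Q|\le d^{1/20}$. Note that $\sum_P\omega_P=d$.

**Proposition 4.1.** *There are universal constants $C_0,c>0$ with the following property. If $q$ is large enough and $C_0q\le m\le d^{0.26}$, then, with probability at least $1-d^{-1/4}$, formula (3) defines a weighting with*
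$$\Lambda\lesssim\frac1m,\qquad\Gamma\lesssim\frac1m+d^{-c},\qquad\Theta\lesssim\frac1m\Big(\frac1m+d^{-c}\Big).$$

**Theorem 4.2.** *There is a universal constant $C$ with the following property. Let $1\le r\le d^{1/4}$, and draw*
$$m\ge C(r+\log_2d)$$
*independent uniform Pauli settings. With probability at least $1-d^{-1/4}$ over the settings, the following holds for all $r$-dimensional subspaces $E$ outside a set of Haar measure at most $1/d$, and for every state $\rho$ supported on $E$.*

1. *If $\eta=0$, then $\rho$ is the unique solution of (SDP).*
2. *For any $\eta\ge0$, every solution $\sigma$ of (SDP) satisfies $\operatorname{tr}(\Pi^\perp\sigma)\le C\sqrt r\,\eta$.*

No condition is placed on the eigenvalues of $\rho$, and the decoder does not need to know $r$. For $r=1$, part 2 bounds the infidelity of $\sigma$ by $C\eta$.

## 5 Conclusions

For $\log d\le r\le d^{1/4}$, the number of Pauli settings needed for a typical rank-$r$ state is of order exactly $r$. Random settings and semidefinite programming attain it.

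We do not know whether the additive $\log d$ can be removed for smaller ranks, and we do not treat ranks above $d^{1/4}$. The constants are large, so the theorem determines an order of growth and gives no practical count for a few qubits. Finally, we have counted settings, and have not optimized the number of copies of the state.

## Appendix A. Proof of the main results

### A.1 Proof of Proposition 3.1

The rank-$r$ states form a connected real-analytic manifold of dimension $2rd-r^2-1\ge r(d-1)$. The data map is analytic, with values in an affine space of dimension $m(d-1)$. Outside a null set its rank is locally constant. If $m<r$, its fibres through such points have positive dimension. This proves part 1.

For part 2, let $2^s\le r<2^{s+1}$ and $a\in\{X,Y,Z\}^q$. Let $u$ and $v$ be the tensor products of the $+1$ and of the $-1$ eigenvectors of $a_1,\dots,a_{q-s}$, respectively. Put $R=a_{q-s+1}\otimes\dots\otimes a_q$. The states
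$$\rho_\pm=2^{-s-1}\big[(uu^*+vv^*)\otimes I\pm(uv^*+vu^*)\otimes R\big]$$
have rank $2^s$. A setting $b$ distinguishes them only if $b_j\ne a_j$ for all $j\le q-s$ and $b_j=a_j$ for all $j>q-s$. Each $b$ therefore serves at most $2^{q-s}$ of the $3^q$ words $a$. Hence $m\ge2^s(3/2)^q$. ∎

### A.2 Proof of Theorem 3.2

We assume $\varepsilon\le1$. Taking $\varepsilon_0$ small also forces $q$ to be large.

Realize $E$ as the range of $G\in\mathbb C^{d\times r}$, whose entries are independent circular complex Gaussians of variance $1/d$. Let $G'$ be an independent copy.

For an integer $0\le h\le2q$, let $\|\cdot\|_{(h)}$ be the $L^{2q/h}$ norm, where $h=0$ means $L^\infty$. For random matrices and operators, it is applied to their operator norm. The inequalities of Hölder and Markov give
$$\|\xi\zeta\|_{(h+h')}\le\|\xi\|_{(h)}\|\zeta\|_{(h')},\qquad\mathbb P\big(|\xi|>2^h\|\xi\|_{(h)}\big)\le d^{-2}. \tag{4}$$
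We also use Gaussian hypercontractivity [Jan97]: the $L^{2q}$ norm of a Hilbert-space-valued polynomial of degree two is at most $2q$ times its $L^2$ norm.

Put
$$\xi(G)=\|G^*G-I\|+\sum_{Q\ne Q'\in\mathcal Q}\|G^*QQ'G\|.$$
Each matrix in this expression has mean square Frobenius norm $r^2/d$. The matrices $G^*QQ'G$ are the blocks of the Gram matrix of $(QG)_{Q\in\mathcal Q}$. Thus
$$\|\xi\|_{(1)}\le\frac{2q|\mathcal Q|^2r}{\sqrt d}\lesssim\varepsilon,\qquad\Big\|\sum_{Q\in\mathcal Q}QGG^*Q\Big\|\le1+\xi. \tag{5}$$
In particular, $\|G\|_{(1)}\lesssim1$.

For $A,B,C\in\mathbb C^{d\times r}$, define
$$\tau(A,B,C)=\mathcal R(AB^*)C=\sum_{Q\notin\mathcal Q}c_Q\,QAB^*QC.$$
A dot in one slot denotes the real-linear operator acting on that slot.

**Step 1: the sign symmetry.** Call a real-polynomial map $F:\mathbb C^{d\times r}\to\mathbb C^{d\times r}$ *covariant of type* $W\in\mathcal P$ if
$$F(zPG)=z\,\chi(P,W)\,P\,F(G)\qquad\text{for all }P\in\mathcal P,\ |z|=1.$$
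The identity map $G$ has type $I$. If $F$ is covariant, then so is $QFV$ for every $Q\in\mathcal P$ and every constant $r\times r$ matrix $V$. Write $\ell_h(F)=\|DF(G)\|_{(h)}$, where $DF$ is the derivative.

Let $F$ have type $W$, and put $N=\mathbb E[G^*WF]$. Since $zPG$ has the law of $G$, averaging over $z$ and $P$ gives
$$\mathbb EF=0,\quad\mathbb E[F\otimes G]=0,\quad\mathbb E[G^*QF]=\mathbf 1_{\{Q=W\}}N,\quad\mathbb E[FG^*]=\frac{\operatorname{tr}N}dW. \tag{6}$$
For $h\le q$, Lemma B.1(1) yields $\|N\|\le\|G\|_{(1)}\|F\|_{(h+1)}\lesssim\ell_h(F)$.

**Step 2: covariant maps behave like independent Gaussians.** We claim that, for covariant $F$ and $h\le q$,
$$\|\tau(\cdot,F,G)\|_{(h+1)}+\|\tau(F,\cdot,G)\|_{(h+1)}+\|\tau(F,G,\cdot)\|_{(h+1)}+\|\tau(G,F,\cdot)\|_{(h+1)}\lesssim\varepsilon\,\ell_h(F), \tag{7}$$
$$\|\mathcal L(FG^*)\|_{(h+1)}\lesssim\ell_h(F). \tag{8}$$

By (6), the means of the four operators in (7) have norms at most $\Gamma\|N\|$, $0$, $r\Lambda\|N\|$ and $r\Lambda\|N\|$, respectively. Their fluctuations are $\lesssim\varepsilon\ell_h(F)$ by Lemmas B.1(2) and C.1.

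In (8), the mean has norm at most $r\Lambda\|N\|$. For the fluctuation we apply Lemma B.1(2), together with (5) and
$$\|\mathcal L(G'G^*)\|\le\|\tau(G',G,\cdot)\|+\sqrt{(1+\xi(G))(1+\xi(G'))}.$$

**Step 3: one correction.** Say that a map $H$ has *$h$-cost at most $a$* if it is a finite sum $H=\sum_j\theta_jF_j$, with real polynomials $\theta_j$ and covariant maps $F_j$, such that
$$\sum_j\|\theta_j\|_{(h-h_j)}\,\ell_{h_j}(F_j)\le a\qquad\text{for some integers }0\le h_j\le h.$$

*Claim.* If $H$ has $h$-cost at most $a$ and $h<q$, then
$$H=\mathcal L(\Delta)G+GS+H', \tag{9}$$
where $\Delta(G)\in\mathcal T$, the matrix $S(G)$ is skew-Hermitian, $\|\mathcal L\Delta\|_{(h+1)}\lesssim a$, and $H'$ has $(h+1)$-cost $\lesssim\varepsilon a$.

By real linearity and (4), it suffices to treat a covariant $H=F$ of type $W$, with $a=\ell_h(F)$. Put $\kappa=c_W\mathbf 1_{\{W\in\mathcal Q\}}$ and choose a constant matrix $A$ as follows.

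- If $W\ne I$, then $|\kappa|\le1/2$, and we let $A$ be the solution of $A+\kappa(N+A)^*=0$.
- If $W=I$, then $\kappa=1$, and we let $A=-N/2$. In this case $A+\kappa(N+A)^*=(N^*-N)/2$ is skew-Hermitian.

In both cases $\|A\|\le\|N\|\lesssim a$. Set
$$\tilde F=F+WGA,\qquad\Delta=\tilde FG^*+G\tilde F^*\in\mathcal T.$$
Then $\tilde F$ has type $W$, with $\ell_h(\tilde F)\lesssim a$ and $\mathbb E[G^*W\tilde F]=N+A$. The bound on $\mathcal L\Delta$ follows from (8).

Introduce the centred $r\times r$ matrices
$$M_Q=G^*QG-\mathbb E[G^*QG],\qquad M'_Q=\tilde F^*QG-\mathbb E[\tilde F^*QG].$$
Expanding $\mathcal L$ and using (6), we obtain
$$\mathcal L(\Delta)G=F+WG\big[A+\kappa(N+A)^*\big]+\mathcal R(\Delta)G+\sum_{Q\in\mathcal Q}c_Q\big(Q\tilde FM_Q+QGM'_Q\big).$$
The second term has the form $-GS$ with $S$ skew-Hermitian. It remains to bound the cost of the last two terms.

The map $\mathcal R(\Delta)G=\tau(\tilde F,G,G)+\tau(G,\tilde F,G)$ is covariant, because $\mathcal R$ commutes with Pauli conjugation. Its derivative has norm at most
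$$\|D\tilde F\|\big(\|\tau(\cdot,G,G)\|+\|\tau(G,\cdot,G)\|\big)+\|\tau(\tilde F,\cdot,G)\|+\|\tau(\tilde F,G,\cdot)\|+\|\tau(\cdot,\tilde F,G)\|+\|\tau(G,\tilde F,\cdot)\|.$$
Apply (7) to $\tilde F$, and to $G$ with $h=0$. By (4), this gives $\ell_{h+1}(\mathcal R(\Delta)G)\lesssim\varepsilon a$.

For the sum over $\mathcal Q$, take a real orthogonal basis $V_1,\dots,V_{2r^2}$ of $\mathbb C^{r\times r}$ made of unitary matrices. The shift-and-clock matrices and their multiples by $i$ form one. The coordinates of a matrix $M$ are $\theta_j(M)=\langle V_j,M\rangle/r$.

The variable $\theta_j(G'^*QG)$ has $L^2$ norm at most $(rd)^{-1/2}$. Hypercontractivity and Lemma B.1(2) therefore give
$$\|\theta_j(M_Q)\|_{(1)}\lesssim\frac q{\sqrt{rd}},\qquad\|\theta_j(M'_Q)\|_{(h+1)}\lesssim\frac{qa}{\sqrt{rd}}.$$
These coefficients multiply the covariant maps $Q\tilde FV_j$ and $QGV_j$, for which $\ell_h(Q\tilde FV_j)\lesssim a$ and $\ell_0(QGV_j)=1$. The sum over $\mathcal Q$ thus has $(h+1)$-cost
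$$\lesssim|\mathcal Q|\,q\,r^{3/2}d^{-1/2}a\le q\,d^{-3/40}a\le\varepsilon a.$$
This proves the claim.

**Step 4: local isometry.** By (4), (5) and (7), outside an event of probability at most $4d^{-2}$,
$$\xi+\|\tau(\cdot,G,G)\|+\|\tau(G,\cdot,G)\|+\|\mathcal R(GG^*)\|\lesssim\varepsilon. \tag{10}$$
Given $\Delta\in\mathcal T$, put $B=(I-\Pi/2)\Delta G(G^*G)^{-1}$. Then $\Delta=BG^*+GB^*$ and $2(1-\xi)\|B\|_F^2\le\|\Delta\|_F^2$. Moreover,
$$\langle\Delta,\mathcal L\Delta\rangle-\|\Delta\|_F^2=2\langle B,\mathcal R(\Delta)G\rangle+2\sum_{Q\in\mathcal Q\setminus\{I\}}c_Q\big\langle B,\ QBG^*QG+QGB^*QG\big\rangle.$$

The term with $\mathcal R$ and the terms with $G^*QG$ contribute $O(\varepsilon)\|B\|_F^2$, by (10). By (5) and $|c_Q|\le1/2$, the remaining terms are bounded in absolute value by
$$\sum_{Q\in\mathcal Q}\|G^*QB\|_F^2\le(1+\xi)\|B\|_F^2.$$
Hence $\langle\Delta,\mathcal L\Delta\rangle\ge(\frac12-O(\varepsilon))\|\Delta\|_F^2$, which proves part 1.

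**Step 5: conclusion.** Start from $H_0=G$, which has $0$-cost at most $1$, and apply (9) $q$ times. We obtain
$$G=Y'G+GS+H_q,\qquad Y'=\sum_{t<q}\mathcal L\Delta_t,$$
with $\Delta_t\in\mathcal T$ and $S$ skew-Hermitian. In the first step $N=I$, so $\Delta_0=GG^*$. For a universal constant $C_2$, we have $\|\mathcal L\Delta_t\|_{(t+1)}\lesssim(C_2\varepsilon)^t$, and $H_q$ has $q$-cost at most $(C_2\varepsilon)^q$.

Assume $C_2\varepsilon\le2^{-10}$. Lemma B.1(1) and (4) give $\mathbb E\|H_q\|_F\lesssim\sqrt r\,d^{-10}$. Outside a further event of probability at most $qd^{-2}$, we therefore have
$$\sum_{1\le t<q}\|\mathcal L\Delta_t\|\lesssim\varepsilon,\qquad\|H_q\|_F\lesssim d^{-7}.$$
Since $\Pi^\perp G=0$, the bounds (5) and (10) give $\|\Pi^\perp\mathcal L(GG^*)\Pi^\perp\|\le\frac12+O(\varepsilon)$. Consequently,
$$\|\Pi^\perp Y'\Pi^\perp\|\le\tfrac12+O(\varepsilon).$$

It remains to compare $Y'$ with $Y_\star$. The matrix $G^*(G-Y'G)$ is Hermitian, so
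$$G^*GS+SG^*G=H_q^*G-G^*H_q.$$
As $\|G^*G-I\|\le1/2$, this implies $\|S\|_F\lesssim d^{-7}$. Hence $\|Y'G-G\|_F\lesssim d^{-7}$ and $\|\mathcal P_{\mathcal T}Y'-\Pi\|_F\lesssim d^{-7}$.

By part 1, $\|\Delta_\star-\sum_t\Delta_t\|_F\lesssim d^{-7}$. Since $\|\mathcal L\|\le d\Lambda\le d$, we conclude that $\|Y_\star-Y'\|\lesssim d^{-6}$. Part 2 follows when $\varepsilon_0$ is small. The total failure probability is at most $(q+4)d^{-2}\le1/d$. ∎

### A.3 Proof of Corollary 3.3

We have $Y_\star=\Pi+\Pi^\perp Y_\star\Pi^\perp$. Thus $I-Y_\star\succeq\frac14\Pi^\perp$ and $(I-Y_\star)\rho=0$. Since $\operatorname{tr}H=0$ and $\mathcal L$ is positive semidefinite,
$$\tfrac14\operatorname{tr}(\Pi^\perp\sigma)\le-\langle Y_\star,H\rangle\le\langle\Delta_\star,\mathcal L\Delta_\star\rangle^{1/2}\langle H,\mathcal LH\rangle^{1/2}.$$
Next, $\langle\Delta_\star,\mathcal L\Delta_\star\rangle=\langle\Delta_\star,\Pi\rangle\le\sqrt r\,\|\Delta_\star\|_F$. With part 1 of Theorem 3.2, this gives $\langle\Delta_\star,\mathcal L\Delta_\star\rangle\le3r$, and the estimate follows.

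If $\langle H,\mathcal LH\rangle=0$, then $\sigma$ is supported on $E$. So $H\in\mathcal T$, and part 1 gives $H=0$. ∎

## Appendix B. Gaussian comparison inequalities

We use the Maurey–Pisier inequality [Pis86]. For a polynomial map $\Psi$ into a finite-dimensional space with a seminorm, and for $p\ge1$, it states that
$$\|\Psi(G)-\mathbb E\Psi\|_{L^p}\le\frac\pi2\,\|D\Psi(G)[G']\|_{L^p}.$$

We also use Gaussian contraction: $\|\mathfrak n(LG')\|_{L^p}\le\|L\|\,\|\mathfrak n(G')\|_{L^p}$ for every real-linear $L$ and every seminorm $\mathfrak n$. Indeed, if $\|L\|\le1$, then $LG'+(I-LL^{\mathsf T})^{1/2}G$ has the law of $G$, and Jensen's inequality applies.

**Lemma B.1.** *Let $F:\mathbb C^{d\times r}\to\mathbb C^{d\times r}$ be polynomial with $\mathbb EF=0$, and let $h\le q$.*

1. *For every seminorm $\mathfrak n$ and every $1\le p\le2q/(h+1)$,*
$$\|\mathfrak n(F)\|_{L^p}\le\frac\pi2\,\ell_h(F)\,\|\mathfrak n(G)\|_{L^p}.$$
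2. *For every real-bilinear map $\mathcal B$ into a normed space,*
$$\|\mathcal B(G,F)-\mathbb E\mathcal B(G,F)\|_{(h+1)}\le5\,\ell_h(F)\,\|\mathcal B(G,G')\|_{(1)}.$$

*Proof.* For part 1, apply the Maurey–Pisier inequality, and then contraction conditionally on $G$.

For part 2, let $p=2q/(h+1)$. The derivative of $\mathcal B(G,F(G))$ in the direction $G'$ is
$$\mathcal B(G',F(G))+\mathcal B(G,DF(G)[G']).$$
Apply part 1 conditionally on $G'$. This bounds the $L^p$ norm of the first summand by $\frac\pi2\ell_h(F)\|\mathcal B(G,G')\|_{(1)}$.

By contraction conditionally on $G$, the $L^p$ norm of the second summand is at most that of $\|DF(G)\|\,\|\mathcal B(G,G')\|$. By (4), this is at most $\ell_h(F)\|\mathcal B(G,G')\|_{(1)}$. Finally, $\frac\pi2(\frac\pi2+1)<5$. ∎

## Appendix C. An auxiliary lemma

The following estimate is the reason why the logarithm in (1) is additive.

**Lemma C.1.** *If $\varepsilon\le1$ and $r\le d$, then*
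$$\|\tau(\cdot,G,G')\|_{(1)}+\|\tau(G,\cdot,G')\|_{(1)}+\|\tau(G,G',\cdot)\|_{(1)}\lesssim\varepsilon.$$

*Proof.* Latin indices range over $\{1,\dots,d\}$ and Greek indices over $\{1,\dots,r\}$.

**Flattenings.** We have $\tau(A,B,C)_{i\alpha}=d\sum T_{ijkl}A_{j\beta}\overline{B_{k\beta}}C_{l\alpha}$, where
$$T_{ijkl}=\frac1d\sum_{Q\notin\mathcal Q}c_Q\,Q_{ij}Q_{kl}=\frac1d\sum_P\nu_P\,P_{il}P_{kj}.$$
Splitting the indices into inputs and outputs turns $T$ into a matrix. The orthogonality of the Pauli matrices and Definition 2.2 give the following bounds.

| Splitting | Bound on the norm |
|---|---|
| one index against three | $(d^{-1}\sum_{Q\notin\mathcal Q}c_Q^2)^{1/2}\le\sqrt\Lambda$ |
| $il$ against $jk$ | $\max_P\lvert\nu_P\rvert\le\Lambda$ |
| $ij$ against $kl$, or $ik$ against $jl$ | $\Gamma$ |

We also need the tensor
$$U_{jkj'k'}=\sum_{i,l}\overline{T_{ijkl}}\,T_{ij'k'l}=\frac1d\sum_P\nu_P^2\,P_{jk}P_{k'j'}.$$
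Its norm for the splitting of $jk'$ against $j'k$ is $\Theta$.

All these bounds are unchanged if we conjugate $T$, exchange $j$ with $k$, exchange $i$ with $l$, or exchange the pair $(i,l)$ with the pair $(j,k)$.

**Reduction to operators on polynomials.** Split $G$ and $G'$ into real and imaginary parts. It then suffices to treat independent standard real Gaussian arrays $g,g'$, and the matrices
$$M_{i\alpha,\,j\beta}=\sum_{k,l}T_{ijkl}\,g_{k\beta}\,g'_{l\alpha},\qquad K_{i,\,l}=\sum_{j,k,\beta}T_{ijkl}\,g_{j\beta}\,g'_{k\beta}.$$
They correspond to the first and third operators of the lemma. The second is obtained from $M$ by exchanging $j$ and $k$.

Let $M$ and $M^*$ act by multiplication on vector-valued polynomials of degree at most $q$ in each array, with the Gaussian $L^2$ norm. Suppose that both actions have norm at most $b$. Apply $q$ alternating factors $M,M^*,M,\dots$ to each constant basis vector and sum the squared norms. This gives
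$$\mathbb E\operatorname{tr}(M^*M)^q\le rd\,b^{2q}.$$
Hence $\|M\|_{(1)}\le2b$. The same applies to $K$. We show that $b\lesssim\varepsilon$ in both cases.

Multiplication by $g_x$ is $\partial_x+\partial_x^*$, where $\partial_x$ is the partial derivative. We have $\partial_x\partial_y^*=\delta_{xy}+\partial_y^*\partial_x$. The operator $\sum_x\partial_x^*\partial_x$ multiplies a Hermite polynomial by its degree. Define
$$\nabla\psi=\sum_{k,\beta}e_k\otimes e_\beta\otimes\partial_{k\beta}\psi,\qquad J(e_k\otimes\psi)=\sum_\beta e_\beta\otimes\partial^*_{k\beta}\psi.$$
Thus $\nabla$ emits a pair of indices and $\nabla^*$ absorbs one. The operator $J$ turns a Latin index into a Greek one, and $J^*$ does the reverse.

All degrees below are $O(q)$, so $\nabla$ and $\nabla^*$ have norm $\lesssim\sqrt q$. Moreover,
$$J^*J(e_{k'}\otimes\psi)=r\,e_{k'}\otimes\psi+\sum_{k,\beta}e_k\otimes\partial^*_{k'\beta}\partial_{k\beta}\psi.$$
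The last term is $\nabla$, followed by an exchange of two indices and by $\nabla^*$. So $J$ and $J^*$ have norm $\lesssim\sqrt{r+q}$. Primed operators refer to $g'$.

We now write every term as a composition of these operators and of flattenings of $T$ or $U$. Each factor acts as the identity on the indices it does not involve, so the norms multiply. Factors are listed in order of application, with their inputs and outputs.

**The matrix $M$.** The two mixed terms are as follows.

| Term | Factorization | Bound |
|---|---|---|
| $\partial_{k\beta}\,\partial'^*_{l\alpha}$ | $J^*(\beta\to k)$, $T(jk\to il)$, $J'(l\to\alpha)$ | $(r+q)\Lambda$ |
| $\partial^*_{k\beta}\,\partial'_{l\alpha}$ | $\nabla'(\to l\alpha)$, $T(jl\to ik)$, $\nabla^*(k\beta\to)$ | $q\Gamma$ |

Let $M_+$ be the term containing $\partial^*\partial'^*$. The entry of $M_+^*M_+$ from $(j',\beta')$ to $(j,\beta)$ is
$$\sum_{i,k,l,k',l'}\overline{T_{ijkl}}\,T_{ij'k'l'}\,\big(\delta_{kk'}\delta_{\beta\beta'}+\partial^*_{k'\beta'}\partial_{k\beta}\big)\Big(r\delta_{ll'}+\sum_\alpha\partial'^*_{l'\alpha}\partial'_{l\alpha}\Big).$$
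Choosing one summand in each bracket gives four terms.

| Summands | Factorization | Bound |
|---|---|---|
| first, first | $r$ times $T(j'\to ikl)$, $\bar T(ikl\to j)$ | $r\Lambda$ |
| second, first | $r$ times $\nabla(\to k\beta)$, $U(j'k\to jk')$, $\nabla^*(k'\beta'\to)$ | $rq\Theta$ |
| first, second | $\nabla'(\to l\alpha)$, $T(j'\to ikl')$, $\bar T(ikl\to j)$, $\nabla'^*(l'\alpha\to)$ | $q\Lambda$ |
| second, second | $\nabla(\to k\beta)$, $\nabla'(\to l\alpha)$, $\bar T(kl\to ij)$, $T(ij'\to k'l')$, $\nabla^*(k'\beta'\to)$, $\nabla'^*(l'\alpha\to)$ | $q^2\Gamma^2$ |

Hence $\|M_+\|\lesssim\varepsilon$. The term containing $\partial\partial'$ is the adjoint of an operator of the same form as $M_+$, with $(i,l)$ and $(j,k)$ exchanged. The matrix $M^*$ is covered by the same symmetry.

**The matrix $K$.** The mixed term $\partial^*_{j\beta}\partial'_{k\beta}$ factors as $\nabla'(\to k\beta)$, $T(kl\to ij)$, $\nabla^*(j\beta\to)$. Its norm is $\lesssim q\Gamma$, and the other mixed term is symmetric.

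Let $K_+$ be the term containing $\partial^*\partial'^*$. The entry of $K_+^*K_+$ from $l'$ to $l$ is
$$\sum\overline{T_{ijkl}}\,T_{ij'k'l'}\,\big(\delta_{jj'}\delta_{\beta\beta'}+\partial^*_{j'\beta'}\partial_{j\beta}\big)\big(\delta_{kk'}\delta_{\beta\beta'}+\partial'^*_{k'\beta'}\partial'_{k\beta}\big),$$
where all indices other than $l,l'$ are summed.

| Summands | Factorization | Bound |
|---|---|---|
| first, first | $r$ times $T(l'\to ijk)$, $\bar T(ijk\to l)$ | $r\Lambda$ |
| first, second (and symmetrically) | $\nabla'(\to k\beta)$, $T(l'\to ijk')$, $\bar T(ijk\to l)$, $\nabla'^*(k'\beta\to)$ | $q\Lambda$ |
| second, second | $\nabla(\to j\beta)$, $J'^*(\beta\to k)$, $\bar T(jk\to il)$, $T(il'\to j'k')$, $J'(k'\to\beta')$, $\nabla^*(j'\beta'\to)$ | $q(r+q)\Lambda^2$ |

Hence $\|K_+\|\lesssim\varepsilon$. The term containing $\partial\partial'$, and the matrix $K^*$, are covered by exchanging $i$ and $l$. ∎

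## Appendix D. Proofs of Section 4

### D.1 Proof of Proposition 4.1

For $a\in\{X,Y,Z\}^q$, let $n'_a$ count the settings that differ from $a$ at every position. Then $n_P\sim\mathrm{Bin}(m,3^{-|P|})$ and $n'_a\sim\mathrm{Bin}(m,(2/3)^q)$. We use four events.

1. *We have $n_P\le20$ for all $|P|>q/3$, and $n'_a\le20$ for all $a$.* Each of these variables has mean at most $d^{-1/4}$, so it exceeds $20$ with probability at most $d^{-5}$. There are at most $2d^2$ of them.

2. *We have $n_Q\le0.4m$ for all $Q\ne I$.* It suffices to consider $|Q|=1$. By Hoeffding's inequality, the failure probability is at most $3qe^{-2m/225}$.

3. *We have $n_Q\le t:=\lceil em3^{-\delta q/2}+8/\delta\rceil$ for all $Q\notin\mathcal Q$.* Each such $Q$ fails with probability at most $(em3^{-\delta q}/t)^t\le3^{-4q}$.

4. *We have $\sum_Pn_P(n_P-1)\le md^{0.95}$.* The mean of the sum is $m(m-1)(4/3)^q\le md^{0.68}$, so the failure probability is at most $d^{-0.27}$.

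For $C_0$ and $q$ large, all four hold with probability at least $1-d^{-1/4}$. Event 1 gives $\Lambda\lesssim1/m$.

The average of $\chi(P,Q)$ over $P\preceq b$ equals $\mathbf 1_{\{Q\preceq b\}}$. Therefore
$$|c_Q|\le\frac{n_Q/m+\varphi}{1-\varphi}.$$
By event 2, this is at most $1/2$ for $Q\ne I$. By event 3, it is $\lesssim1/m+d^{-c}$ for $Q\notin\mathcal Q$.

Next, $\sum_{P\preceq b}P\otimes P=\bigotimes_j(I+b_j\otimes b_j)$ is diagonal in the product Bell basis. On the singlet, $X\otimes X$, $Y\otimes Y$ and $Z\otimes Z$ all equal $-1$. On each of the other three Bell vectors exactly one of them equals $-1$, and we label the vector by that letter. The eigenvalue is thus $d$ on the products of non-singlet vectors whose label differs from $b$ everywhere, and $0$ on all other products. By event 1,
$$\frac1d\Big\|\sum_P\omega_P\,P\otimes P\Big\|\le\frac{20/m+\varphi}{1-\varphi}. \tag{11}$$

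As for the tensor $T$ in Appendix C, the matrices $\sum_P(\omega_P-\nu_P)P\otimes P$ and $\sum_{Q\in\mathcal Q}c_Q\,Q\otimes Q$ differ by a permutation of columns. Their norm is at most $|\mathcal Q|$. Together with (11), this proves the bound on $\Gamma$.

Finally, $|\nu_P-\omega_P|\le|\mathcal Q|/d$, so $d^{-1}\sum_P|\nu_P^2-\omega_P^2|\le3|\mathcal Q|^2/d$. With $m'=m(1-\varphi)$, we have
$$\omega_P^2=\frac{\omega_P}{m'}+\frac{n_P(n_P-1)}{m'^2}\,\mathbf 1_{\{|P|>q/3\}}.$$
By (11) and event 4,
$$\Theta\lesssim\frac1m\Big(\frac1m+\varphi\Big)+\frac{d^{-0.05}}m+d^{-0.9}.$$
This is the stated bound, since $m\le d^{0.26}$. ∎

### D.2 Proof of Theorem 4.2

Apply Proposition 4.1 to the first $m_0=\lceil C_1(r+q)\rceil$ settings. Choose the universal constant $C_1$ large, and then $q_0$ large. For $q\ge q_0$, we have $C_0q\le m_0\le d^{0.26}$, and the resulting weighting has $\varepsilon\le\varepsilon_0$.

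Let $\sigma$ solve (SDP) and put $H=\sigma-\rho$. By (2) and (3),
$$\sum_P\omega_P\operatorname{tr}(PH)^2\le\frac{4\eta^2}{1-\varphi}.$$
Corollary 3.3 gives both conclusions.

For the finitely many $q<q_0$, enlarge $C$ so that all $3^q$ settings are drawn with probability at least $1-d^{-1/4}$. Then (2) gives $\|H\|_F\lesssim\eta$, and both conclusions hold again. ∎

## References

[ABB18] B. Adcock, C. Boyer, S. Brugiapaglia. On oracle-type local recovery guarantees in compressed sensing. arXiv:1806.03789.

[AKG16] A. Acharya, T. Kypraios, M. Guţă. Statistically efficient tomography of low rank states with incomplete measurements. *New J. Phys.* 18, 2016.

[BBvH23] A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234, 2023.

[BDK16] C. Baldwin, I. Deutsch, A. Kalev. Strictly-complete measurements for bounded-rank quantum-state tomography. *Phys. Rev. A* 93, 2016.

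[BLNvH25] A. Bandeira, K. Lucca, P. Nizić-Nikolac, R. van Handel. Matrix chaos inequalities and chaos of combinatorial type. *STOC*, 2025.

[Buc01] A. Buchholz. Operator Khintchine inequality in non-commutative probability. *Math. Ann.* 319, 2001.

[CR09] E. Candès, B. Recht. Exact matrix completion via convex optimization. *Found. Comput. Math.* 9, 2009.

[G+10] D. Gross, Y.-K. Liu, S. Flammia, S. Becker, J. Eisert. Quantum state tomography via compressed sensing. *Phys. Rev. Lett.* 105, 2010.

[Gro11] D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inf. Theory* 57, 2011.

[HL26] G. Huang, S. Li. PhaseLift for coded diffraction patterns: optimal s
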